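\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Facts}[Thm]{Facts}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{uAsm}{Assumption}
\newtheorem*{uRem}{Remark}

\newcommand{\on}{\mathord{\restriction}}
\newcommand{\forc}{\Vdash}
\newcommand{\Tmax}{T_{\mathrm{max}}}
\newcommand{\nI}{\mathbb{I}}
\newcommand{\wI}{\mathbb{I}^{\mathfrak c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Saccharinity with compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kellner and Shelah: under CH, for every
strongly non-homogeneous lim-sup tree forcing there is a proper,
$\aleph_2$-cc, $\omega^\omega$-bounding extension in which all definable sets
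are weakly measurable and the associated ideal is nontrivial.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Non-wellfounded iterations}
We iterate a lim-sup tree forcing $Q$ along a linear order, using compact
subsets of a product space as conditions.

Such iterations were constructed by Kellner and Shelah~\cite{KS}. Their
conditions are sequences of Borel functions, controlled by a calculus of finite
approximations. For Sacks forcing, Kanovei~\cite{Ka} had earlier used compact
sets with perfect fibres and open projections. We show that his method also
works for lim-sup norms. The form of our conditions, the use of finite systems
for fusion, and the formula in Lemma~\ref{lem:shrink} are his. The norms are
handled by Lemma~\ref{lem:split}.

\subsection*{Measurability}
Solovay~\cite{So} made all definable sets Lebesgue measurable by collapsing an
inaccessible, and Shelah~\cite{Sh84} obtained the Baire property without one,
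by amalgamation. Kellner and Shelah found another source of homogeneity, which
they called saccharinity: the index order has many automorphisms, while $Q$ is
so rigid that almost every real is one of the generics added along the way.
Finite support versions, for other ideals, are developed in~\cite{HS,Sh26}.

We reprove the main theorem of~\cite{KS}, including the nontriviality of the
ideal (Theorem~\ref{thm:main}). There are two simplifications.

First, conditions are ordered by inclusion and amalgamated by intersection.
This removes the approximations, the factorization of the iteration, and all
intermediate models from the argument.

Second, one of the main steps of~\cite{KS} can be omitted. There, automorphisms
are applied only to the generics indexed by a distinguished cofinal sequence,
and the remaining generics are shown to be negligible by almost disjoint coding
\cite[1.8--1.11 and 4.8]{KS}. But the automorphism argument works at every
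point of the order, so all generics can be treated alike, as they are in the
finite support setting of~\cite{HS}.

The overall strategy remains that of Kellner and Shelah. In particular, the
order of Section~\ref{sec:order} and the ideas behind
Lemmas~\ref{lem:nontrivial}, \ref{lem:hom} and~\ref{lem:ramsey} come from
\cite[4.7, 4.10 and 5.6]{KS}.\footnote{Numbers refer to the arXiv version.}
No result of \cite{KS} or~\cite{Ka} is assumed. Apart from textbook set theory,
we quote only Hausdorff's theorem on saturated orders.

\subsection*{Annotated contents}
\begin{description}
\item[Section~\ref{sec:Q}] The tree forcings $Q$.
\item[Section~\ref{sec:P}] The iteration $P$ along a linear order. A fusion
lemma gives properness, bounding and continuous reading.
\item[Section~\ref{sec:ideal}] The ideals, and the statement of the theorem.
\item[Section~\ref{sec:order}] For a suitable order the ideal is nontrivial,
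and locally a definable set contains almost all or almost none of the generics.
\item[Section~\ref{sec:ramsey}] Given the Ramsey property, all other reals lie
on thin trees of the ground model. The theorem follows.
\end{description}

\section{Lim-sup trees}\label{sec:Q}

\begin{uAsm}
$\Tmax\subseteq\omega^{<\omega}$ is a finitely splitting tree without terminal
nodes. Every set $B$ of immediate successors of a node has a real norm
$\mu(B)\geq0$. The norm is monotone, and singletons have norm less than $1$.
Along each branch, the norms of the full successor sets are unbounded.
\end{uAsm}

Let $K$ be the compact space of branches of $\Tmax$, and $[t]$ the set of
branches through the node $t$. For a subtree $U$ and $t\in U$, let $\mu_U(t)$
be the norm of the set of immediate successors of $t$ in $U$. We identify a
closed subset of $K$ with the tree of initial segments of its elements.

\begin{Def}
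$Q$ is the set of nonempty closed $S\subseteq K$ such that
$\limsup_n\mu_S(z\on n)=\infty$ for all $z\in S$, ordered by inclusion.
\end{Def}

Call a closed set $S$ \emph{$(n,k)$-rich} if each of its nodes of length $k$
has a proper initial segment $t$ with $\mu_S(t)>n$. This depends only on the
$k$-th level of $S$, and persists when $k$ increases. The following is
immediate, using compactness for~(2).

\begin{Facts}\label{facts:Q}
\begin{enumerate}
\item Each $S\in Q$ is perfect, and its nonempty relatively clopen subsets
are in $Q$.
\item A nonempty closed set is in $Q$ iff for every $n$ it is $(n,k)$-rich
for some $k$.
\end{enumerate}
\end{Facts}

\section{An iteration with compact conditions}\label{sec:P}

\subsection{Conditions and tree functions}
Fix a nonempty linear order $I$. A \emph{cut} is an initial segment of $I$,
possibly $\emptyset$ or $I$. For $X\subseteq K^I$ and $A\subseteq I$ set
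\[
 X\on A=\{x\on A: x\in X\},\qquad X^A=\{y\in K^I: y\on A\in X\on A\}.
\]
If $X$ is closed, then so is $X^A$. We say that $A$ \emph{supports} $X$ if
$X=X^A$; in this case $X^J=X^{A\cap J}$ for all $J$. For the cuts $I_{<i}$ and
$I_{\leq i}$ we write $X^{<i}$ and $X^{\leq i}$. The \emph{fibre} of $X$ at $i$
over $x\in X^{<i}$ is
\[
 F^X_i(x)=\{y_i: y\in X,\ y\on I_{<i}=x\on I_{<i}\}.
\]

\begin{Def}
$P$ consists of the nonempty closed sets $p\subseteq K^I$ with a countable
support such that
\begin{itemize}
\item[(O)] the projection $p\to p\on J$ is open for every cut $J$, and
\item[(F)] $F^p_i(x)\in Q$ for all $i\in I$ and $x\in p$.
\end{itemize}
The order is inclusion.

A \emph{tree function} is a map $F$ from a condition $p$ to $Q$ such that
$\{x\in p: F(x)\cap[t]\neq\emptyset\}$ is clopen in $p$ for every node $t$.
A support of $F$ is a common support of these sets (one of which is $p$).
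If $I_{<i}$ supports $F$, we set
\[
 \gr iF=\{x\in p: x_i\in F(x)\}.
\]
\end{Def}

A clopen subset of $p$ is the intersection of $p$ with a finite union of basic
open boxes. So it has a countable support, and so does every tree function.

\begin{Lem}\label{lem:basic}
Let $p\in P$, let $J$ be a cut, and let $i\in I$.
\begin{enumerate}
\item Every nonempty clopen subset of $p$ is in $P$.
\item $p^J\in P$. If $q\in P$ and $q=q^J\subseteq p^J$, then $p\cap q\in P$
and $(p\cap q)^J=q$.
\item If $F$ is a tree function supported by $I_{<i}$, then $\gr iF\in P$.
\item $F^p_i$ is a tree function on $p^{<i}$, and $\gr i{F^p_i}=p^{\leq i}$.
If $A$ supports $p$, then $A\cap I_{<i}$ supports $F^p_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
The sets claimed to be conditions are nonempty, closed and countably supported,
so we check (O) and (F).

(1) Property (O) passes to open subsets. If $u$ is clopen in $p$, then
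$u\on I_{\leq i}$ is clopen in $p\on I_{\leq i}$. So the fibres of $u$ are
nonempty clopen subsets of fibres of $p$.

(2) For a cut $L\subseteq J$, the map $p\on J\to p\on L$ is open, since
$p\to p\on L$ is open and $p\to p\on J$ is continuous and onto. As
$p^J=(p\on J)\times K^{I\setminus J}$, we get $p^J\in P$. Clearly
$(p\cap q)^J=q$. The fibres of $p\cap q$ are those of $q$ at points of $J$, and
those of $p$ elsewhere. For a cut $L\supseteq J$, the set $p\cap q$ is the full
preimage in $p$ of $(p\cap q)\on L$, so its projection is open. For
$L\subseteq J$, compose the open maps $p\cap q\to q\on J\to q\on L$.

(3) Let $p$ be the domain of $F$. The fibres of $\gr iF$ are those of $p$
below $i$, the values of $F$ at $i$, and $K$ above $i$. Consider a nonempty box
$U\times[t]\times W$, with $[t]$ at coordinate $i$. Its intersection with
$\gr iF$ projects onto the set of points of $U\cap(p\on I_{<i})$ over which $F$
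meets $[t]$, which is relatively open. This gives (O) for $I_{<i}$, and for
smaller cuts by composition. Larger cuts support $\gr iF$, so there (O) is
trivial.

(4) The set where $F^p_i$ meets $[t]$ is $\{x\in p:x_i\in[t]\}^{<i}$. It is
closed, and open in $p^{<i}$ by (O). The rest is clear.
\end{proof}

Let $G\subseteq P$ be generic. By (1), if $p\in G$ is partitioned into finitely
many clopen sets, then exactly one of them is in $G$. So we can define
$\eta_i\in K$ by
\[
 t\subseteq\eta_i\iff\{x\in K^I:x_i\in[t]\}\in G.
\]
Likewise, for a tree function $F$ with domain $p\in G$, we let $F(\eta)$ be the
closed set whose nodes are the $t$ with
$\{x\in p:F(x)\cap[t]\neq\emptyset\}\in G$. We use the same symbols for the
names of these objects.

\begin{Lem}\label{lem:eval}
Let $F,H$ be tree functions whose domains contain $q\in P$.
\begin{enumerate}
\item $q\forc\eta_i\in F(\eta)$ iff $x_i\in F(x)$ for all $x\in q$.
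\item $q\forc F(\eta)\subseteq H(\eta)$ iff $F(x)\subseteq H(x)$ for all
$x\in q$.
\item $q\forc F(\eta)\in Q$.
\item The reals $\eta_i$ are forced to be pairwise distinct.
\end{enumerate}
\end{Lem}

\begin{proof}
For each $k$, partition $q$ into finitely many nonempty clopen sets on which
$x_i\on k$ and the $k$-th levels of $F(x)$ and $H(x)$ are constant. Each part
is a condition forcing these values for $\eta_i$, $F(\eta)$ and $H(\eta)$.
This gives (1) and (2). It also gives (3): by compactness, for each $n$ there
is one $k$ such that $F(x)$ is $(n,k)$-rich for all $x\in q$. Finally, if
$i<j$, then by (F) every condition contains an $x$ with $x_i\neq x_j$, and a
small clopen neighbourhood of $x$ forces $\eta_i\neq\eta_j$.
\end{proof}

\subsection{Systems and fusion}

\begin{Def}
A \emph{system} is a finite nonempty $\cA\subseteq P$ such that $a^J$ and $b^J$
are equal or disjoint for all $a,b\in\cA$ and all cuts $J$. A \emph{shrinking}
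of $\cA$ is a family of conditions $a'\leq a$ $(a\in\cA)$ such that $a^J=b^J$
implies $(a')^J=(b')^J$.
\end{Def}

The members of a system are pairwise disjoint (take $J=I$). A shrinking is
again a system, with the same pattern of equalities.

\begin{Lem}\label{lem:shrink}
Let $\cA$ be a system, $c\in\cA$ and $q\leq c$. For each $a\in\cA$ there is a
largest cut $J(a)$ with $a^{J(a)}=c^{J(a)}$, and
\[
 a'=a\cap q^{J(a)}
\]
defines a shrinking with $c'=q$. Hence every open dense set contains a
shrinking of $\cA$.
\end{Lem}

\begin{proof}
Let $J(a)$ be the union of the cuts $J$ with $a^J=c^J$. By compactness,
$a^{J(a)}$ is the intersection of these $a^J$, and likewise for $c$. So
$a^{J(a)}=c^{J(a)}$. By Lemma~\ref{lem:basic}(2), $a'\in P$ and
$(a')^{J(a)}=q^{J(a)}$.

Suppose $a^J=b^J$. If this set equals $c^J$, then $J\subseteq J(a)\cap J(b)$,
so $(a')^J=q^J=(b')^J$. Otherwise $J(a)$ and $J(b)$ are contained in $J$, and
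therefore equal. Then $(a')^J=a^J\cap q^{J(a)}=(b')^J$.

For the last assertion, treat the members of $\cA$ one after another.
\end{proof}

\begin{Def}
Let $i\in I$ and $n\geq1$. An \emph{$(i,n)$-splitting} of a system $\cA$ is a
family of conditions $a_s\leq a$ $(a\in\cA,\ s\in B_a)$ such that, for all
$a,b\in\cA$ and cuts $J$:
\begin{itemize}
\item[(S1)] $B_a$ is a set of immediate successors of a node $t_a$,
$\mu(B_a)>n$, and $x_i\in[s]$ for all $x\in a_s$.
\item[(S2)] If $a^J=b^J$ and $i\notin J$, then $a_s^J=b_u^J$ for all $s\in B_a$
and $u\in B_b$.
\item[(S3)] If $a^J=b^J$ and $i\in J$, then $B_a=B_b$, and $a_s^J=b_s^J$ for
all $s\in B_a$.
\end{itemize}
\end{Def}

In all cases not listed, $a_s^J$ and $b_u^J$ are disjoint. So a splitting is a
system. If we shrink before or after splitting, the result is still a splitting
of $\cA$.

\begin{Lem}\label{lem:split}
Every system has an $(i,n)$-splitting.
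\end{Lem}

\begin{proof}
Call a condition $a$ \emph{wide} if some node has a set $B$ of immediate
successors with $\mu(B)>n$ such that every fibre of $a$ at $i$ meets $[s]$ for
all $s\in B$. This depends only on $a^{\leq i}$. Every condition $c$ has a wide
extension $q$: choose a $B$ that works for one fibre, and let $q$ be the clopen
set of all $x\in c$ such that $B$ works for $F^c_i(x)$.

If $c\in\cA$ is not wide, apply Lemma~\ref{lem:shrink} to this $q$. If
$a\in\cA$ was already wide, then $a^{\leq i}\neq c^{\leq i}$, so
$J(a)\subseteq I_{<i}$. Hence the fibres of $a'$ at $i$ are fibres of $a$, and
$a'$ is wide. After finitely many steps, all members are wide.

Now choose witnesses $B_a$ depending only on $a^{\leq i}$, and set
$a_s=\{x\in a:x_i\in[s]\}$. Then $a_s^J=a^J$ if $i\notin J$, and
$a_s^J=\{x\in a^J:x_i\in[s]\}$ if $i\in J$.
\end{proof}

\begin{Lem}[Fusion]\label{lem:fusion}
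Let $(i_n)_{n\geq1}$ enumerate $A\subseteq I$, each element infinitely often.
Suppose that $\cA_1=\{p\}$, that $\cA_{n+1}$ is an $(i_n,n)$-splitting of
$\cA_n$, and that $A$ supports all members of these systems. Then
$q=\bigcap_n\bigcup\cA_n$ is a condition below $p$, and each $\cA_n$ is
predense below $q$.
\end{Lem}

\begin{proof}
The set $q$ is nonempty, closed and supported by $A$. We claim that
\begin{equation}\label{eq:star}
 (q\cap a)^J=q^J\cap a^J\qquad\text{for $a\in\cA_n$ and every cut $J$.}
 \tag{$*$}
\end{equation}
It suffices to show that each $x\in q\cap a^J$ is in $(q\cap a)^J$. Let $b_m$
be the member of $\cA_m$ containing $x$. Then $a^J=b_n^J$. By (S2) and (S3) we
can choose $a=c_n\supseteq c_{n+1}\supseteq\cdots$ with $c_m\in\cA_m$ and
$c_m^J=b_m^J$. By compactness, some $y\in\bigcap_m c_m\subseteq q\cap a$ agrees
with $x$ on $J$.

(F): For $i\notin A$ the fibres are $K$. Let $i\in A$ and $x\in q$. Whenever
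$i_n=i$, let $a_s$ be the member of $\cA_{n+1}$ containing $x$. By (S2),
$x\in a_u^{<i}$ for all $u\in B_a$, so by \eqref{eq:star} the fibre $F^q_i(x)$
meets each such $[u]$. Thus the node $t_a\subseteq x_i$ has norm greater than
$n$ in this fibre. Since $x\in q$ was arbitrary, the norms are unbounded along
every branch of every fibre.

(O): The lengths of the nodes $t_a$ just considered are unbounded, as $\Tmax$
is finitely splitting. So the sets $q\cap a\cap U$, where $a\in\bigcup_n\cA_n$
and $U$ is a box supported by $I\setminus A$, form a base of $q$. Since $A$
supports $q\cap a$, \eqref{eq:star} gives
\[
 (q\cap a\cap U)^J=q^J\cap a^J\cap U^J.
\]
This set is open in $q^J$: if $a\in\cA_n$, then the finitely many closed sets
$b^J$ $(b\in\cA_n)$ cover $q^J$, and any two are equal or disjoint.

Finally, each $r\leq q$ meets some $a\in\cA_n$. Then $r\cap a$ is clopen in
$r$, hence a condition.
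\end{proof}

To meet the requirement on supports, we always fix a countable
$\cN\prec H(\chi)$ containing the relevant objects ($\chi$ large and regular),
set $A=\cN\cap I$, and choose each $\cA_n$ in $\cN$.

\subsection{Properness and reading of names}
A \emph{countable name} for a subset of $\omega$ is a countable set of pairs
$(\check n,a)$ with $n\in\omega$ and $a\in P$.

\begin{Thm}\label{thm:proper}
\begin{enumerate}
\item $P$ is proper and $\omega^\omega$-bounding. In particular, every subset
of $\omega$ in the extension is the value of a countable name.
\item If $p\forc\dot S\in Q$, then there is a tree function $F$ whose domain
$q\leq p$ forces $\dot S=F(\eta)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $p\in\cN$, and let $(D_n)_{n\geq1}$ list the sets in $\cN$ that are open
dense below $p$. By Lemmas~\ref{lem:split} and~\ref{lem:shrink} there is a
sequence as in Lemma~\ref{lem:fusion} with $\cA_{n+1}\subseteq D_n\cap\cN$.
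Below its fusion $q$, each $D_n\cap\cN$ has a finite predense subset. So $q$ is
$\cN$-generic, and leaves finitely many possibilities for each name of an
integer in $\cN$. This proves (1).

For (2), let also $\dot S\in\cN$. For each $m$, some $\cA_n$ consists of
conditions that decide the $k$-th level of $\dot S$ for some $k>m$, and force
that $\dot S$ is $(m,k)$-rich. For $x\in q$, the members of the systems that
contain $x$ form a decreasing sequence. The levels they decide therefore
determine a set $F(x)\in Q$. Each level of $F(x)$ is constant on the parts of a
finite clopen partition of $q$, and each part forces that $\dot S$ has the same
level. So $F$ is as required.
\end{proof}

\section{Weak measurability}\label{sec:ideal}

\begin{Def}
A set $X$ of reals is \emph{null} if every $T\in Q$ has an extension $S\leq T$
disjoint from $X$. Let $\wI$ be the family of unions of fewer than
$2^{\aleph_0}$ null sets. $X$ is \emph{weakly measurable} if every $T\in Q$ has
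an extension $S\leq T$ with $S\cap X\in\wI$ or $S\setminus X\in\wI$.
\end{Def}

Singletons are null. Call a subtree $U$ of $\Tmax$
\emph{$(k,\varepsilon)$-thin} if $\mu_U(t)<\varepsilon$ for all $t\in U$ of
length at least $k$, and \emph{thin} if it is $(k,1)$-thin for some
$k$.\footnote{In \cite{KS}, $(k,\varepsilon)$-thin trees are called
$(k,\varepsilon)$-meager.} Thinness is absolute.

\begin{Lem}\label{lem:thin}
The set of branches of a thin tree $U$ is null.
\end{Lem}

\begin{proof}
Any $T\in Q$ has arbitrarily long nodes of norm greater than $1$, and hence a
node $s\notin U$. Take $S=T\cap[s]$.
\end{proof}

\begin{Thm}[Kellner--Shelah]\label{thm:main}
Assume CH, and let $Q$ be strongly non-homogeneous
(Definition~\ref{def:ramsey}). Then some proper, $\aleph_2$-cc,
$\omega^\omega$-bounding partial order forces the following.
\begin{itemize}
\item[(a)] All sets of reals that are first-order definable from a parameter in
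$L(\mathbb R)$ are weakly measurable.
\item[(b)] $2^{\aleph_0}=\aleph_2$, and no $T\in Q$ belongs to $\wI$.
\end{itemize}
\end{Thm}

\begin{uRem}
Theorem~3.4 of \cite{KS} lists only (a); part (b) is contained in Lemmas 4.2
and~4.7 there. We include (b) because (a) alone can hold vacuously. As noted at
the end of~\cite{KS}, $\aleph_1$ null sets cover the reals of the random model,
so in that model every set belongs to $\wI$.
\end{uRem}

\section{A homogeneous order}\label{sec:order}

From now on assume CH. A linear order is \emph{saturated} if for all countable
subsets $A<B$, possibly empty, there is a point strictly between $A$ and $B$.
Hausdorff's theorem \cite[Ch.~VI, \S8]{Ha} says that under CH there is a
saturated order $L$ of size $\aleph_1$, and that any two such orders are
isomorphic. Set
\[
 I=\sum_{\alpha<\omega_2}L_\alpha,
\]
where $L_\alpha$ is a copy of $L$, preceded by an extra point $j_\alpha$ if
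$\cf(\alpha)=\omega_1$. Then $|I|=\aleph_2$, each $I_{\leq i}$ has size
$\aleph_1$, and countable subsets are bounded. Let $P$ be the forcing of
Section~\ref{sec:P} for this order.

The next proof is a reflection argument of the kind used for the Sacks model
in~\cite{JMS}.

\begin{Lem}\label{lem:nontrivial}
$P$ is $\aleph_2$-cc and forces part (b) of Theorem~\ref{thm:main}.
\end{Lem}

\begin{proof}
By CH, any $\aleph_1$ given objects lie in some $\cM\prec H(\chi)$ of size
$\aleph_1$ which is closed under countable sequences and contains $\Tmax$,
$\mu$ and $(L_\alpha)_{\alpha<\omega_2}$. Then $\delta=\cM\cap\omega_2$ has
cofinality $\omega_1$, and $\cM\cap I=I_{<j}$ for $j=j_\delta$. A closed set
with countable support $A$ is the complement of a countable union of boxes
supported by $A$. Consequently, a condition or tree function belongs to $\cM$
iff it is supported by $I_{<j}$.

Let $E$ be a maximal antichain, and take $\cM$ with $E\in\cM$. For any $q\in P$
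we have $q^{<j}\in\cM$, so some $r\in\cM$ extends both $q^{<j}$ and a member of
$E\cap\cM$. By Lemma~\ref{lem:basic}(2), $r$ is compatible with $q$. So
$E\cap\cM$ is predense, and $E\subseteq\cM$. Thus $P$ is $\aleph_2$-cc and,
being proper, preserves cardinals. There are at most
$\aleph_2^{\aleph_0}=\aleph_2$ conditions and countable names, and the $\eta_i$
are distinct. So $P$ forces $2^{\aleph_0}=\aleph_2$.

Suppose that $p$ forces $\dot T\in Q$ and that $\dot X_\xi$ is null for each
$\xi<\omega_1$. We may assume that $p$ is the domain of a tree function $F$ and
forces $\dot T=F(\eta)$. Take $\cM$ containing $F$ and all $\dot X_\xi$, with
$j$ as above. Then $\gr jF\leq p$ forces $\eta_j\in\dot T$. We show that it
forces $\eta_j\notin\dot X_\xi$ for every $\xi$.

Let $q\leq\gr jF$ and $H=F^q_j$. Then $H\in\cM$, and its domain $q^{<j}$ is
below $p$. Since $\dot X_\xi$ is forced to be null,
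Theorem~\ref{thm:proper}(2) and elementarity give a tree function $H'\in\cM$
whose domain is below $q^{<j}$ and forces
$H'(\eta)\subseteq H(\eta)\setminus\dot X_\xi$. By Lemma~\ref{lem:eval}(2),
\[
 \gr j{H'}\subseteq\gr jH=q^{\leq j}.
\]
So $q\cap\gr j{H'}$ is a condition. It forces $\eta_j\in H'(\eta)$, and hence
$\eta_j\notin\dot X_\xi$.
\end{proof}

\begin{Lem}\label{lem:aut}
Let $A,B\subseteq I$ be countable and $j<k$. There is an automorphism $\pi$ of
$I$ that fixes $A\cap I_{<j}$ pointwise, sends $j$ to $k$, and moves
$A\cap I_{>j}$ above $B$.
\end{Lem}

\begin{proof}
First, $I$ is saturated. Given countable sets $C<D$, let $\alpha$ be the
supremum of the indices of the blocks meeting $C$ (or $0$ if $C$ is empty).
Then $D$ meets no block before $L_\alpha$. If $\cf(\alpha)=\omega_1$, then $C$
meets $L_\alpha$, so $j_\alpha\notin D$. In either case the copy of $L$ in
$L_\alpha$ contains a point between $C$ and $D$. So all intervals $(u,v)$ with
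$u<v$ in $I$ are saturated of size $\aleph_1$, and hence isomorphic.

Choose $u,v$ with $A\cap I_{<j}<u<j<v<A\cap I_{>j}$, then $w$ above
$B\cup\{k\}$, and $z$ above $v$ and $w$. Let $\pi$ be the identity outside
$(u,z)$, send $j$ to $k$ and $v$ to $w$, and map $(u,j)$, $(j,v)$, $(v,z)$
isomorphically onto $(u,k)$, $(k,w)$, $(w,z)$.
\end{proof}

An automorphism $\pi$ of $I$ acts on $K^I$ by $(\pi x)_{\pi(i)}=x_i$, and hence
on $P$ and on names. It sends $\eta_i$ to $\eta_{\pi(i)}$. If it fixes a support
of a set pointwise, then it fixes that set.

\begin{Lem}\label{lem:hom}
$P$ forces the following. If $X$ is a set of reals definable from a parameter
in $L(\mathbb R)$ and $T\in Q$, then there are $S\leq T$ and $j\in I$ such that
$S\cap\{\eta_k:k>j\}$ is contained in $X$ or disjoint from $X$.
\end{Lem}

\begin{proof}
Every element of $L(\mathbb R)$ is definable from a subset of $\omega$ and an
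ordinal. So, by Theorem~\ref{thm:proper}, it suffices to work below a condition
$p$ forcing $X=\{z:\varphi(z,\dot y,\alpha)\}$ and $T=F(\eta)$, where $\dot y$
is a countable name, $\alpha$ is an ordinal and $F$ is a tree function on $p$.
Let $A_0$ be a countable support of $F$ and of all conditions in $\dot y$.

Pick $j>A_0$ and $q\leq\gr jF$ deciding $\varphi(\eta_j,\dot y,\alpha)$.
Replacing $X$ by its complement if necessary, assume
$q\forc\varphi(\eta_j,\dot y,\alpha)$. Set $H=F^q_j$ and $S=H(\eta)$. Since
$H(x)\subseteq F(x)$ on $q$, the condition $q$ forces $S\leq T$. We claim that
it forces $S\cap\{\eta_k:k>j\}\subseteq X$.

Otherwise there are $k>j$ and $r\leq q$ forcing $\eta_k\in H(\eta)$ and
$\neg\varphi(\eta_k,\dot y,\alpha)$. By Lemma~\ref{lem:eval}(1),
$r\subseteq\gr kH$. Let $A\supseteq A_0$ and $B$ be countable supports of $q$
and $r$ respectively, and take $\pi$ from Lemma~\ref{lem:aut}. Then $\pi$ fixes
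$\dot y$, so $\pi q\forc\varphi(\eta_k,\dot y,\alpha)$.

Let $J$ be the least cut containing $B\cup\{k\}$. The support $\pi[A]$ of
$\pi q$ has no element in $J$ above $k$, and $\pi$ fixes the support
$A\cap I_{<j}$ of $H$ pointwise. Therefore
\[
 (\pi q)^J=(\pi q)^{\leq k}=\pi\gr jH=\gr kH\supseteq r=r^J.
\]
By Lemma~\ref{lem:basic}(2), $\pi q$ and $r$ are compatible, a contradiction.
\end{proof}

\section{The Ramsey property}\label{sec:ramsey}

We still have to deal with the reals that are not among the $\eta_i$. Only here
do we use the hypothesis on $Q$, which is \cite[5.3 and 5.4]{KS}.

\begin{Def}\label{def:ramsey}
For positive integers $M,N$, write $N\to M$ if the following holds. Suppose that
\begin{itemize}
\item $B$ is a set of immediate successors of a node $t$, with $\mu(B)>N$;
\item $\rho_1,\dots,\rho_M$ are nodes of length greater than $N$, each
incomparable with $t$;
\item $f_l:B\to\Tmax$ has all its values comparable with $\rho_l$, for
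$1\leq l\leq M$.
\end{itemize}
Then for some $B'\subseteq B$ with $\mu(B')>M$, the downward closure of
$\bigcup_l f_l[B']$ is $(N,1/M)$-thin.

$Q$ is \emph{strongly non-homogeneous} if $\mu$ is subadditive and each $M$
satisfies $N\to M$ for some $N$ (and hence for all larger $N$).
\end{Def}

\begin{Lem}\label{lem:ramsey}
Let $Q$ be strongly non-homogeneous. Then $P$ forces that every element of
$K\setminus\{\eta_i:i\in I\}$ is a branch of a thin tree from the ground model.
\end{Lem}

\begin{proof}
Let $p\forc\dot z\in K\setminus\{\eta_i:i\in I\}$. We build systems $\cA_n$ as
in Lemma~\ref{lem:fusion}, integers $M_n\geq\max(n,|\cA_n|)$, and
$k_1<k_2<\cdots$ with $k_n\to M_n$. Each member of $\cA_{n+1}$ will decide
$\dot z\on k_{n+1}$, and the downward closure $U_n$ of these values will be
$(k_n,1)$-thin. Start with $\cA_1=\{p\}$, $M_1=1$ and any $k_1\to1$. Given
$\cA_n$, $M_n$ and $k_n$, set $i=i_n$ and proceed as follows.

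\begin{itemize}
\item[(a)] Since $p\forc\dot z\neq\eta_i$, we can shrink $\cA_n$ so that each
member $a$ has incomparable nodes $\rho_a,\sigma_a$ of length greater than
$k_n$ with $a\forc\rho_a\subseteq\dot z$ and $x_i\in[\sigma_a]$ for all
$x\in a$.

\item[(b)] Take an $(i,k_n)$-splitting $(a_s)$ of the resulting system. The set
$B_a$ has at least two elements, all comparable with $\sigma_a$. So $t_a$
extends $\sigma_a$ and is incomparable with $\rho_a$.

\item[(c)] Let $M_{n+1}\geq n+1$ be at least the number of the $a_s$, and pick
$k_{n+1}>k_n$ with $k_{n+1}\to M_{n+1}$. Shrink the splitting so that each
$a_s$ decides $\dot z\on k_{n+1}$, with value $f_a(s)$. This node is comparable
with $\rho_a$.

\item[(d)] Group the conditions $a$ according to $a^{\leq i}$. There are at
most $M_n$ groups, each with at most $M_n$ members. By (S3), the members of a
group have the same $B_a$ and $t_a$. For each group, apply $k_n\to M_n$ to its
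$\rho_a$ and $f_a$, repeating entries if necessary. This gives a set
$B'\subseteq B_a$ of norm greater than $M_n\geq n$. For $a$ in the group, keep
only the $a_s$ with $s\in B'$.
\end{itemize}

The conditions kept form an $(i,n)$-splitting $\cA_{n+1}$ of $\cA_n$, since
$B'$ depends only on $a^{\leq i}$. The tree $U_n$ is a union of at most $M_n$
trees that are $(k_n,1/M_n)$-thin. By subadditivity it is $(k_n,1)$-thin.

Let $q$ be the fusion, and let $U$ be the tree of all $t$ such that some
$r\leq q$ forces $t\subseteq\dot z$. Then $q$ forces that $\dot z$ is a branch
of $U$. As $\cA_{n+1}$ is predense below $q$, all nodes of $U$ of length at
most $k_{n+1}$ lie in $U_n$. So $\mu_U(t)<1$ whenever the length of $t\in U$ is
in $[k_n,k_{n+1})$. Hence $U$ is $(k_1,1)$-thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:proper} and Lemma~\ref{lem:nontrivial}, only (a) remains.
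In the extension, let $X$ be definable from a parameter in $L(\mathbb R)$ and
let $T\in Q$. Take $S\leq T$ and $j$ from Lemma~\ref{lem:hom}. One of the sets
$S\cap X$ and $S\setminus X$ contains no $\eta_k$ with $k>j$. By
Lemma~\ref{lem:ramsey}, this set is covered by the $\aleph_1$ singletons
$\{\eta_k\}$ with $k\leq j$, together with the sets of branches of the
$\aleph_1$ thin trees of the ground model. All these sets are null
(Lemma~\ref{lem:thin}), and $\aleph_1<2^{\aleph_0}$. So the set belongs to
$\wI$.
\end{proof}

\end{document}
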